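\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\def\sref#1{\S\ref{#1}}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\cyref#1{Corollary~\ref{#1}}
\def\cjref#1{Conjecture~\ref{#1}}

\begin{document}

\title[The van der Waerden problem in higher dimensions]{The van der Waerden problem for multidimensional permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{diagonal} of a $d$-dimensional matrix of order $n$ is a set of $n$ cells that meets each hyperplane once. Dow and Gibson conjectured that a convex combination of diagonals has permanent at least $(n!/n^n)^{d-1}$, which for $d=2$ is van der Waerden's bound. Their conjecture is known to be false. We show that for each $d\ge3$ the true minimum is $n^{-(d-1+o(1))n}$, so that no bound of the form $c^n$ holds with $c>0$.

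We deduce this from an exact result. For each $d\ge3$ there is a $(0,1)$-matrix with $n^{d-o(1)}$ ones in which every one lies on precisely one positive diagonal.

We also prove the analogue for Latin squares. For infinitely many $n$ there are $n^{1-o(1)}$ pairwise disjoint Latin squares of order $n$ from whose entries no other Latin square can be assembled.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $n\times n$ matrix $A$ is $\per(A)=\sum_\sigma\prod_iA(i,\sigma(i))$, where $\sigma$ runs through the permutations of $I_n=\{1,\dots,n\}$. By Birkhoff's theorem \cite{Birkhoff}, the convex combinations of permutation matrices are exactly the doubly stochastic matrices. Egorychev \cite{Egorychev} and Falikman \cite{Falikman} found the least permanent of such a matrix, confirming a conjecture of van der Waerden.

\begin{thm}\label{t:vdW}
Every doubly stochastic matrix of order $n$ has permanent at least $n!/n^n$.
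\end{thm}

Much of the value of \tref{t:vdW} is that it turns a few permutations into many. If $m$ disjoint permutation matrices are superimposed, then the result contains at least $(m/e)^n$ permutation matrices. This paper determines how much of that phenomenon remains in higher dimensions.

We follow the notation of Child and Wanless \cite{CW}. A \emph{$d$-dimensional matrix of order $n$} is a real function on the set $I_n^d$ of \emph{cells}. A \emph{$k$-plane} is a set of cells obtained by fixing $d-k$ coordinates. It is a \emph{line} if $k=1$ and a \emph{hyperplane} if $k=d-1$. We write $\Lambda_k(d,n)$ for the set of $(0,1)$-matrices whose $k$-planes all have sum $1$. The support of a matrix in $\Lambda_{d-s}(d,n)$ has $n^s$ cells and is called an \emph{$s$-diagonal}. The \emph{$s$-permanent} is
\[\per_s(A)=\sum_P\prod_{e\in P}A(e),\]
where $P$ runs through the $s$-diagonals. We say that $P$ is \emph{positive} if $A$ is positive on all of its cells. When $s$ is not mentioned it equals $1$. The other case that we consider is $s=d-1$. Matrices in $\Lambda_1(d,n)$ encode Latin hypercubes, and their convex combinations are \emph{polystochastic}, meaning that they are non-negative with all line sums equal to $1$.

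Birkhoff's theorem fails for $d\ge3$; see \cite{LLvert,LLT} for the extent of the failure. In particular, a non-negative matrix with all hyperplane sums equal to $1$ can have permanent zero. For this reason Dow and Gibson \cite{DG} made the conclusion of Birkhoff's theorem a hypothesis when they proposed a generalisation of \tref{t:vdW}.

\begin{conj}\label{cj:DG}
The minimum of $\per_1$ on the convex hull $\Hull(\Lambda_{d-1}(d,n))$ is $(n!/n^n)^{d-1}$, and only the constant matrix attains it.
\end{conj}

The conjectured value is $e^{-(d-1+o(1))n}$. Child and Wanless \cite{CW} disproved \cjref{cj:DG} for odd $d$ and $n\ge3$, using a theorem of Taranenko \cite{TarLS} on local extrema. Their counterexamples are small perturbations of the constant matrix, so they leave the order of magnitude of the minimum open. Taranenko \cite{TarBig} gave polystochastic matrices whose permanent is smaller than that of the constant matrix by an exponential factor. In the positive direction, Barvinok and Samorodnitsky \cite{BS} proved a bound of van der Waerden type when all entries are within a fixed ratio of each other. There is also a natural guess for $(0,1)$-matrices. If each hyperplane has $m$ ones and $m/n^{d-2}\to\infty$, then Luria \cite{Luria} showed that the permanent is at most $((1+o(1))m/e^{d-1})^n$, and \cjref{cj:DG} would make this sharp for every sum of $m$ disjoint diagonals.

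Our main result is that a sum of $m$ disjoint diagonals need not contain a single further diagonal, even when it fills an $n^{-o(1)}$ proportion of the cells.

\begin{thm}\label{t:main}
For each $d\ge3$ there is a constant $c$ with the following property. For every $n\ge2$ there is an integer
\[m\ge n^{d-1}\exp\big(-c(\log n)^{2/3}\big)\]
and a $(0,1)$-matrix $B$ which is a sum of $m$ matrices in $\Lambda_{d-1}(d,n)$ and has $\per_1(B)=m$.
\end{thm}

Equivalently, there is a $d$-partite $d$-uniform hypergraph with parts of size $n$ and $n^{d-o(1)}$ edges, in which each edge lies in exactly one perfect matching. We will see that $m=O(n^{d-1}/\log n)$ in any such example, so some loss from $n^{d-1}$ is unavoidable. \tref{t:main} gives the logarithm of the Dow--Gibson minimum asymptotically.

\begin{cor}\label{cy:min}
For fixed $d\ge3$, the minimum of $\per_1$ on $\Hull(\Lambda_{d-1}(d,n))$ is $n^{-(d-1+o(1))n}$ as $n\to\infty$.
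\end{cor}

The same question arises for Latin squares. Linial and Luria \cite{LLupper} showed that a $3$-dimensional $(0,1)$-matrix with $m$ ones in each line contains at most $((1+o(1))m/e^2)^{n^2}$ Latin squares, as $m\to\infty$. An analogue of \tref{t:vdW} would supply a comparable lower bound, at least when the matrix is a sum of Latin squares. Our second theorem rules this out. Two Latin squares are \emph{disjoint} if they differ in every cell.

\begin{thm}\label{t:latin}
There is a constant $c$ such that, for infinitely many $n$, there are $m\ge n\exp(-c(\log n)^{2/3})$ pairwise disjoint Latin squares $H_1,\dots,H_m$ of order $n$ with the following property. If a Latin square agrees in each cell with at least one of $H_1,\dots,H_m$, then it is one of $H_1,\dots,H_m$.
\end{thm}

\begin{cor}\label{cy:latin}
For fixed $d\ge3$, the minimum of $\per_{d-1}$ on $\Hull(\Lambda_1(d,n))$ is $n^{-(1+o(1))n^{d-1}}$ as $n\to\infty$ through the orders in \tref{t:latin}.
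\end{cor}

By contrast, the constant polystochastic matrix has $(d-1)$-permanent $e^{-(d-1+o(1))n^{d-1}}$, by \cite{Keevash,LLupper}.

Our proofs draw on three existing ideas. First, if the hyperplanes are labelled by elements of an abelian group, then all diagonals have the same label sum. This is the principle behind the Delta lemma for transversals \cite{CW,Wanless}. Second, an average of points on a sphere lies on the sphere only if the points coincide. This is Behrend's idea \cite{Behrend}, which underlies the dense unions of induced matchings in \cite{AMS,RS}. Third, matchings can simulate logical circuits, as in the NP-completeness proofs of \cite{Colbourn,GJ}. We build one diagonal for each lattice point $\delta$ on a sphere, so that almost all of its cells have label $\delta$. Translation by $\delta$ in a torus achieves this, except where it wraps around. The new step is to collect the errors from wrapping into a few cells, using a circuit that is itself translated by $\delta$. Those few cells force the average of $\delta$ over any positive diagonal to lie on the sphere.

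The paper is organised as follows. In \sref{s:signals} we prove two lemmas that are shared by both constructions. \tref{t:main} and \cyref{cy:min} are proved in \sref{s:diag}, while \tref{t:latin} and \cyref{cy:latin} are proved in \sref{s:latin}.

\section{Spheres, signals and registers}\label{s:signals}

Throughout, labels lie in a group $\Gamma=\Z^r$ with standard basis $e_1,\dots,e_r$. For $D\le r$ we identify $\Z^D$ with the span of $e_1,\dots,e_D$. Intervals are intervals of integers. We start with a form of Behrend's construction in which membership of the sphere is certified by linear equations in $(0,1)$-variables.

\begin{lemma}\label{l:sphere}
Let $D\ge1$ and let $\ell\ge2$ be a power of $2$. There are integers $h,r\le3(D\log_2\ell)^2$, a set $S\subseteq[0,\ell)^D$ with $|S|\ge\ell^{D-2}/D$, functions $y_1,\dots,y_h:S\to\{0,1\}$, a vector $\rho\in\Z^r$ and non-zero vectors $g_1,\dots,g_h\in\Z^r$ such that the following hold.
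\begin{enumerate}[(i)]
\item All entries of $\rho,g_1,\dots,g_h$ are at most $D\ell^2$ in absolute value.
\item $\sum_\nu y_\nu(\delta)g_\nu=\delta+\rho$ for each $\delta\in S$.
\item If $\delta_1,\dots,\delta_p\in S$ and $\frac1p\sum_j(\delta_j+\rho)$ is the sum of a subfamily of $g_1,\dots,g_h$, then $\delta_1=\dots=\delta_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The squared Euclidean norm takes at most $D\ell^2$ values on $[0,\ell)^D$. Let $R$ be a most frequent value and let $S$ be the set on which it is taken.

Introduce a variable $b_\alpha$ for each of the $D\log_2\ell$ binary digits of a vector $w\in[0,\ell)^D$, and variables $u_{\alpha\beta},v_{\alpha\beta}$ for each ordered pair of digits. Consider the following linear forms in these $h$ variables: the $D$ coordinates of $w$; the forms $b_\alpha+b_\beta-2u_{\alpha\beta}-v_{\alpha\beta}$; and the form obtained from $|w|^2$ by replacing each product $b_\alpha b_\beta$ with $u_{\alpha\beta}$. Let $g_\nu$ list the coefficients of the $\nu$-th variable in these $r$ forms, and put $\rho=(0,\dots,0,R)$.

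For $(0,1)$-variables, the equation $b_\alpha+b_\beta=2u_{\alpha\beta}+v_{\alpha\beta}$ has a unique solution $(u_{\alpha\beta},v_{\alpha\beta})$, and it has $u_{\alpha\beta}=b_\alpha b_\beta$. Hence a vector $w\in\mathbb R^D$ lies in $S$ if and only if $w+\rho$ is the sum of a subfamily of $g_1,\dots,g_h$. This gives (ii), and (i) is clear. In (iii), it follows that the average $w$ of the $\delta_j$ lies in $S$. Thus $\sum_j|\delta_j-w|^2=pR-p|w|^2=0$.
\end{proof}

Let $\Xi$ be a finite set of parameters. A \emph{signal} is a function $\Xi\to\Gamma$. A \emph{register} is a finite list of signals $\psi_1,\dots,\psi_k$ for which the multiset $\{\psi_1(\xi),\dots,\psi_k(\xi)\}$ does not depend on $\xi\in\Xi$. In other words, a register describes a way to shuffle a fixed collection of labels. The next lemma says that shuffling can be used to cancel any list of signals with constant sum. Equal signals that occur in different places are treated as different objects, and the signals in a coloured register inherit its colour.

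\begin{lemma}\label{l:network}
Let $\kappa\ge\max(3,r)$ be an integer. Let $W\subset\Z^r$ be a set of at most $\kappa$ vectors, including $0$, whose entries are less than $2^\kappa$ in absolute value. Suppose that $\phi_1,\dots,\phi_p$ are signals with values in $W$ and constant sum, that $p<2^\kappa$, and that each $\phi_j$ is coloured red or blue.

Then there is a set $C\supseteq W$ with $|C|\le\kappa^5$, and a family of at most $p\kappa^8$ red or blue registers, each having at most $\kappa$ signals and all values in $C$. Moreover, there is a matching on $\phi_1,\dots,\phi_p$ and the signals in the registers, such that:
\begin{enumerate}[(i)]
\item matched signals have different colours and constant sum;
\item each $\phi_j$ is matched to a signal equal to $-\phi_j$, and these $p$ partners lie in distinct registers;
\item every other signal in a register takes at most two values, and is constant if it is unmatched.
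\end{enumerate}
\end{lemma}

\begin{proof}
We add registers one at a time, and call a signal \emph{open} while it is unmatched. Registers and matched pairs have constant sum, so the open signals always have constant sum. We describe open signals only up to an additive constant.

For each $\phi=\phi_j$, add a register of the opposite colour consisting of $-\phi$ and the signals $g\one_{\{\phi=g\}}-g$ for $g\in W\setminus\{0\}$. Its multiset of values is always $-W$. Match $\phi$ to $-\phi$. Every open signal now has the form $g\one_E$ with $E\subseteq\Xi$.

If $E,F\subseteq\Xi$ are disjoint, then the following are registers, as are their negatives:
\begin{gather*}
(g\one_E,\ g-g\one_E),\qquad(g\one_E,\ g\one_F,\ g-g\one_{E\cup F}),\\
\big(g\one_E,\ g+g'\one_E,\ g+g'-(g+g')\one_E\big).
\end{gather*}
By adding one of them and matching one or two of its signals, we can perform the following operations on open signals. The first register changes the colour of an open signal. The second splits $g\one_{E\cup F}$ into $g\one_E$ and $g\one_F$, or merges these two signals into one. The third splits $(g+g')\one_E$ into $g\one_E$ and $g'\one_E$, or merges them. The new register gets the colour opposite to that of the signals it replaces, so a merge may have to be preceded by one change of colour.

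Fix an expression for each $g\in W$ as a sum of at most $\kappa^2$ vectors $\pm2^ke_i$ with $k<\kappa$, and split the open signals accordingly, one term at a time. Note that $-g\one_E$ and $g\one_{\Xi\setminus E}$ differ by a constant. We therefore obtain at most $p\kappa^3$ open signals, each represented as $2^ke_i\one_E$. Call $k$ the \emph{level} of such a signal.

Suppose that there are open signals $2^ke_i\one_E$ and $2^ke_i\one_F$ with $E$ and $F$ non-empty. Using two splits and two merges, replace them by $2^ke_i\one_{E\triangle F}$ and $2^{k+1}e_i\one_{E\cap F}$. This step costs at most six registers. It preserves both the number and the sum of the representatives, and increases the sum of the levels by $1$. The representatives are non-negative and the entries of their sum are less than $p\kappa^32^\kappa\le2^{5\kappa}$, so no level ever exceeds $5\kappa$. Hence the process stops after at most $5p\kappa^4$ steps. At that point there is at most one non-empty set $E$ for each pair $(i,k)$. Since the sum is constant and binary expansions are unique, every open signal is constant.

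We have used at most $p+p\kappa^3+30p\kappa^4\le p\kappa^8$ registers. Let $C$ consist of $0$, the partial sums of the fixed expressions, the vectors $2^ke_i$ with $k\le5\kappa$, and the negatives of all of these. Then $C$ contains every value that was used, and $|C|\le1+2\kappa^3+12\kappa^2\le\kappa^5$.
\end{proof}

In both of our constructions, $t$ is a sufficiently large integer and
\begin{equation}\label{e:param}
\kappa=4^t,\qquad K=\kappa^{20},\qquad L=2^{t^2},\qquad\ell=L/K.
\end{equation}
We will apply \lref{l:sphere} with $D=O(t)$, so that $h$ and $r$ are $O(t^6)$ and
\begin{equation}\label{e:S}
\log_2|S|\ge Dt^2-O(t^2).
\end{equation}
Implicit constants depend only on $d$.

\section{Matrices with few positive diagonals}\label{s:diag}

Fix $d\ge3$ and let $n$ be large. Let $t$ be the largest integer for which \eqref{e:param} gives $L^{t+2}\le n$. Then $\log_2n=t^3+O(t^2)$. Apply \lref{l:sphere} with $D=(d-1)t$. We write $\delta\in S$ as $(\delta^{(2)},\dots,\delta^{(d)})$ with $\delta^{(i)}\in\Z^t$, and let $\iota_i:\Z^t\to\Gamma$ be the corresponding inclusions, so that $\delta=\sum_i\iota_i(\delta^{(i)})$.

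\begin{lemma}\label{l:diag}
There are a set $V$ of size $n$, labellings $\lambda_2,\dots,\lambda_d:V\to\Gamma$, vectors $c_x\in\Gamma$ for $x\in I_n$, and diagonals $P_\delta$ of $I_n\times V^{d-1}$ for $\delta\in S$, such that each cell $(x,v_2,\dots,v_d)$ of $P_\delta$ satisfies
\begin{equation}\label{e:label}
\sum_{i=2}^d\lambda_i(v_i)-c_x=
\begin{cases}\delta-ny_x(\delta)g_x&\text{if }x\le h,\\ \delta&\text{if }x>h.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By choosing $a_0,\dots,a_{t-1}\in[0,L)$ in turn to obtain divisibility by $L,L^2,\dots,L^t$, we can write
\[n=\sum_{j=0}^{t}a_jL^j(L+1)^{t-j}.\]
The terms with $j<t$ total at most $2tL^{t+1}\le n/2$. So we may take $V$ to be a disjoint union of \emph{boxes} $\prod_{j=1}^t[0,L_j)$ with $L_j\in\{L,L+1\}$, where at least half of the points lie in \emph{cubes} $[0,L)^t$. Each box will be given an \emph{offset} in $\Gamma$. For a point $v$ in a box with offset $c$, put $\lambda_i(v)=\iota_i(v)+c$.

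A \emph{slot} is a pair $(i,q)$ with $2\le i\le d$ and $q\in V$. For the parameter $\delta\in\Xi=S$, this slot initially \emph{holds} the point $q+\delta^{(i)}$ of the same box, with coordinates reduced modulo the side lengths. Thus, for each $i$ and $\delta$, the $n$ slots in coordinate $i$ hold the $n$ points of $V$. The point held by a slot has label
\begin{equation}\label{e:slot}
\iota_i(\delta^{(i)})+\phi(\delta)+\text{constant},
\end{equation}
where the signal $\phi$ records the reduction. It has values in $\iota_i(\{0,-L,-L-1\}^t)$ and does not depend on the offsets. Call the slot \emph{interior} if $q_j<L_j-\ell$ for all $j$, in which case $\phi=0$. At most $dtn/K$ slots are not interior. The sum of \eqref{e:slot} over all slots is independent of $\delta$, so the signals $\phi$ add up to $-n\delta$ plus a constant.

For $1\le\nu\le h$, create a red register $(ny_\nu g_\nu,\ ng_\nu-ny_\nu g_\nu)$ and call its second member the $\nu$-th \emph{control signal}. List the first members of these registers together with the signals of the non-interior slots. Colour the latter red if $i=2$ and blue otherwise. The list has constant sum by \lref{l:sphere}(ii), and it involves at most $d3^t+h\le\kappa$ values. Apply \lref{l:network} to it. Including the $h$ registers just created, we have at most
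\begin{equation}\label{e:count}
(dtn/K+h)\kappa^8+h\le n/(8\kappa^6)
\end{equation}
registers, all with values in $C$.

We now choose the offsets. Form as many disjoint \emph{banks} of $\kappa|C|\le\kappa^6$ cubes as possible. Within a bank, give each offset in $C$ to $\kappa$ of the cubes. All other boxes get offset $0$. There are at least $n/(4\kappa^6L^t)$ banks, and a cube has at least $L^t/2$ interior positions. By \eqref{e:count}, we can give each register its own pair consisting of a bank and an interior position $q$.

Install each register as follows, taking $i=2$ if it is red and $i=3$ if it is blue. Among the slots in coordinate $i$ at position $q$ of its bank, select some whose offsets form the multiset of values of the register. Assign one signal of the register to each selected slot. For each $\delta$, permute the points held by these slots so that the slot with signal $\psi$ holds a point from a cube with offset $\psi(\delta)$. That point has label $\iota_i(\delta^{(i)})+\psi(\delta)+\iota_i(q)$. So \eqref{e:slot} remains true, with $\psi$ as the signal of the slot.

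Finally, partition the slots into $n$ groups indexed by $x\in I_n$, each having one slot from each coordinate $2,\dots,d$. Put the slot with the $\nu$-th control signal into group $\nu$. Put each matched pair into a further group of its own. This is possible since matched slots are in different coordinates, and \eqref{e:count} shows that there are enough groups. All other slots have constant signal, and we use them to fill the remaining places. Let $P_\delta$ consist of the cells $(x,v_2,\dots,v_d)$, where $v_2,\dots,v_d$ are the points held by group $x$. Then $P_\delta$ is a diagonal, and adding \eqref{e:slot} over a group gives \eqref{e:label}.
\end{proof}

\begin{proof}[Proof of \tref{t:main}]
Bounded $n$ is covered by taking $m=1$ and increasing $c$, so we may use \lref{l:diag}. Let $P$ be a diagonal whose cell with first coordinate $x$ belongs to $P_{\delta_x}$, for each $x\in I_n$. The sum of the left side of \eqref{e:label} is the same over every diagonal. Evaluating it on any $P_\delta$ shows that it equals $-n\rho$. Evaluating it on $P$ then gives
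\[\frac1n\sum_{x\in I_n}(\delta_x+\rho)=\sum_{\nu=1}^hy_\nu(\delta_\nu)g_\nu.\]
By \lref{l:sphere}(iii), all of the $\delta_x$ are equal.

It follows that the union of the $P_\delta$ contains no other diagonal. It also follows that the $P_\delta$ are disjoint. Indeed, if $P_\delta$ shared a cell with $P_{\delta'}$, then we could take $P=P_\delta$ and choose $\delta_x=\delta'$ for that cell alone. Let $B$ be the indicator matrix of the union. By \eqref{e:S}, we have $\per_1(B)=|S|\ge n^{d-1}2^{-O(t^2)}$, and $t^2=O((\log n)^{2/3})$.
\end{proof}

The lower bounds in our corollaries come from a single term of the permanent.

\begin{lemma}\label{l:lower}
If $A\in\Hull(\Lambda_{d-s}(d,n))$, then $\per_s(A)\ge n^{-(d-s)n^s}$.
\end{lemma}

\begin{proof}
Suppose that $A$ is a convex combination of $s$-diagonals $P_j$ with coefficients $c_j>0$. The $n^d$ entries of $A$ have sum $n^s$, so convexity of $x\log x$ gives
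\[\sum_jc_j\log\prod_{e\in P_j}A(e)=\sum_eA(e)\log A(e)\ge n^s\log n^{s-d}.\]
Hence some $P_j$ contributes at least $n^{-(d-s)n^s}$ to $\per_s(A)$.
\end{proof}

\begin{proof}[Proof of \cyref{cy:min}]
With $B$ as in \tref{t:main}, the matrix $m^{-1}B$ lies in $\Hull(\Lambda_{d-1}(d,n))$ and has permanent $m^{1-n}=n^{-(d-1+o(1))n}$. Now apply \lref{l:lower} with $s=1$.
\end{proof}

We note in passing that \cjref{cj:DG} fails for all $d\ge3$ and $n\ge3$, including small orders in even dimension. If $A\in\Hull(\Lambda_{d-1}(d,n))$, then $A'(x_1,\dots,x_{d+1})=A(x_1,\dots,x_d)/n$ defines a matrix in $\Hull(\Lambda_d(d+1,n))$ with $\per_1(A')=n!\,n^{-n}\per_1(A)$. So the $3$-dimensional counterexamples of \cite{CW} extend to every higher dimension.

We next show that the matrix in \tref{t:main} cannot have positive density.

\begin{lemma}\label{l:upper}
Let $n\ge2$. If a $(0,1)$-matrix $B$ is a sum of $m$ matrices in $\Lambda_{d-1}(d,n)$ and $\per_1(B)=m$, then $m\sum_{j=2}^n1/j\le n^{d-1}$.
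\end{lemma}

\begin{proof}
Give each one in $B$ the weight $1/k$, where $k$ is the number of ones on its line in the last direction. The total weight is at most $n^{d-1}$. Let $P$ be a positive diagonal. For distinct $e,f\in P$, draw an arc from $e$ to $f$ if replacing the last coordinate of $e$ by that of $f$ gives a one of $B$. A directed cycle yields another positive diagonal, which must be disjoint from $P$. So every directed cycle has length $n$, and deleting one cell leaves an acyclic digraph. We can therefore order the other $n-1$ cells so that the line through the $j$-th contains at most $j+1$ ones. Thus $P$ has weight at least $\sum_{j=2}^n1/j$.
\end{proof}

\section{Matrices containing few Latin squares}\label{s:latin}

In this section we run the preceding construction within the rows of a Latin square. Two more ingredients are needed. A matched pair of signals has to be realised by symbols, and the errors from different rows have to be brought to one place.

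Let $t$ be large, use the parameters \eqref{e:param}, and apply \lref{l:sphere} with $D=t$. Put $G=\Z_L^t$, $Q=[0,L)^t$ and $N=L^t$. Let $U$ be the set of vectors in $(-L,L)^t$ whose entries are multiples of $\ell$, so that $|U|=(2K-1)^t$. Choose a prime $a$ with $L|U|\le a\le2L|U|$, and let $n=2aN$. Then $\log_2n=t^3+O(t^2)$.

We index both rows and columns by $\{0,1\}\times G\times\Z_a$. A cell is now a row together with a column. It lies in \emph{block} $(b,b')$ if its row has first coordinate $b$ and its column has first coordinate $b'$.

\begin{lemma}\label{l:latin}
There are Latin squares $H_\delta$ for $\delta\in S$ on a common set of symbols, labels $\lambda(e)\in\Gamma$ for the cells, vectors $\alpha_b(\sigma),\beta_b(\sigma)\in\Gamma$ for each symbol $\sigma$ and $b\in\{0,1\}$, distinct symbols $\sigma_1,\dots,\sigma_h$, and elements $k_\nu\ne k'_\nu$ of $\Z_a$ for $1\le\nu\le h$, such that the following hold in each $H_\delta$.
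\begin{enumerate}[(i)]
\item If a cell $e$ in block $(b,b')$ contains $\sigma$, then
\[\lambda(e)-\alpha_b(\sigma)-\beta_{b'}(\sigma)=\delta,\]
unless $\sigma=\sigma_\nu$ and $e$ lies in a row $(0,0,z)$. In that case the value is $\delta-2nNy_\nu(\delta)g_\nu$.
\item The symbol $\sigma_\nu$ occurs only in blocks $(0,0)$ and $(1,1)$. In row $(0,x,z)$, the last coordinate of its column is $z+k'_\nu$ if $x=0$ and $y_\nu(\delta)=1$, and is $z+k_\nu$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Slots.} Give each $k\in\Z_a$ a \emph{shift} $u(k)\in U$, using the shifts as evenly as possible. Later we will also give it an offset $c(k)\in\Gamma$. For $x,w\in G$, the \emph{piece} $(b,b',x,w,k)$ consists of the $a$ cells
\[\big((b,x,z),\ (b',x+w,z+k)\big),\qquad z\in\Z_a.\]
We say that it lies in \emph{row band} $(b,x)$ and \emph{column band} $(b',x+w)$. The pieces partition the cells. If each piece is filled with one symbol, and each symbol fills exactly one piece in every row band and every column band, then we have a Latin square. The label $\lambda$ of the piece, and of each of its cells, is $c(k)$ plus the representative of $w$ in $u(k)+Q$.

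A \emph{slot} is a tuple $(b,b',q,k)$, where $q\in Q$ is its \emph{position}. There are $2n$ slots. We take $\Xi=S\times G$. At the parameter $(\delta,x)$, the slot initially holds the piece $(b,b',x,q+\delta,k)$. That piece has label
\begin{equation}\label{e:piece}
\delta+q+c(k)+\phi(\delta),
\end{equation}
where the signal $\phi$ has values in $\{-L,0,L\}^t$. Call the slot \emph{plain} if $\phi=0$, and \emph{variable} if $\phi$ is not constant.

The slot is plain if $q_j+\ell-L\le u_j(k)\le q_j$ for all $j$. For each $j$, this allows at least $K-1$ of the $2K-1$ values of $u_j$. If the slot is variable, then some $u_j(k)$ is congruent modulo $L$ to an element of $(q_j,q_j+\ell)$, which allows at most two values of that $u_j$. So for each $q$, a proportion at least $3^{-t}$ of the shifts give plain slots, and a proportion at most $2t/K$ give variable slots. In particular, at most $16ta/K$ slots at any position are variable. As before, the sum of \eqref{e:piece} over all slots is constant, so the signals of the variable slots add up to $-2n\delta$ plus a constant.

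\emph{Registers.} For $1\le\nu\le h$, put $\gamma_\nu(\delta,x)=2nN\one_{\{x=0\}}y_\nu(\delta)g_\nu$ and create the red register $(\gamma_\nu,\ 2nNg_\nu-\gamma_\nu)$. Its second member is the $\nu$-th control signal.

Choose a path from each element of $G$ to $0$, with steps from $e_1,\dots,e_t$. Let $F_j(x)\le N$ be the number of these paths that step from $x$ to $x+e_j$, and put $f_j(\delta,x)=2nF_j(x)(\delta+\rho)$. Then
\begin{equation}\label{e:flow}
\sum_{j=1}^t\big(f_j(\delta,x)-f_j(\delta,x-e_j)\big)+\sum_{\nu=1}^h\gamma_\nu(\delta,x)=2n(\delta+\rho),
\end{equation}
since $\sum_j(F_j(x)-F_j(x-e_j))=1-N\one_{\{x=0\}}$. Using binary expansions, write each $f_j$ as a sum of $t^{O(1)}$ signals $\theta=g\one_E$, where $g=\pm2^ke_i$ and $k=O(t^3)$. For each such $\theta$, put $\theta'(\delta,x)=\theta(\delta,x-e_j)$, and create a red register $(\theta,\ g-\theta)$ and a blue register $(-\theta',\ \theta'-g)$. We say that their second members form a \emph{link with step $e_j$}. Note that the red one at $(\delta,x)$ and the blue one at $(\delta,x+e_j)$ have sum zero.

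List the first members of all these registers together with the signals of the variable slots. Colour a slot red if $b'=0$ and blue if $b'=1$. By \eqref{e:flow}, the list has constant sum. It has at most $17taN/K$ members, and all signals so far have values in a set $W$ of size $3^t+t^{O(1)}\le\kappa$. Apply \lref{l:network}, and call each matched pair a \emph{link with step $0$}.

Among the indices $k$ with a given shift, distribute the offsets in $C$ as evenly as possible. For each block, position and offset there are then at least $3^{-t}a/(2\kappa^5)\ge a\kappa^{-6}$ plain slots.

Next we give every register a block and a position. A register that contains the partner of a variable slot in block $(b,b')$ goes in block $(1-b,1-b')$. Every other register goes in block $(0,0)$ if it is red and $(1,1)$ if it is blue. For a link with step $e_j$, the red register gets position $e_j$ and the blue register gets position $0$. The other registers are spread as evenly as possible over $Q$. Each position receives at most $17ta\kappa^8/K+t^{O(1)}\le a\kappa^{-11}$ registers.

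Install the registers on disjoint sets of plain slots, as in \lref{l:diag}. That is, select slots in the given block and position whose offsets form the multiset of the register, and at each $(\delta,x)$ permute the pieces that they hold so that the offsets follow the signals. These pieces all lie in the same row band and column band. At each position, at most $a\kappa^{-9}$ slots are variable or belong to a register.

Define the \emph{value} of a slot to be the label of the piece it holds, minus $\delta$. Thus a register slot with signal $\psi$ and position $q$ has value $q+\psi$.

\emph{Symbols.} Consider a link with step $e$ between a red slot $s$ in block $(b,0)$ at position $q$ and a blue slot $s'$ at position $q'$. We give it some new symbols and reserve some unused plain slots for it. There are two cases.

Suppose first that $s'$ is in block $(1-b,1)$. The value of $s$ at $(\delta,x)$ and the value of $s'$ at $(\delta,x+e)$ have a constant sum of the form $q+q'+c+c'$ with $c,c'\in C$. If one of the slots is variable, this follows from \lref{l:network}(ii). Suppose that $s$ takes $v\le\kappa$ values, and introduce one symbol for each of them. Reserve $v-1$ pairs of slots. In each pair, the first slot has block $(b,1)$, position $q'+e$ and offset $c$, and the second has block $(1-b,0)$, position $q-e$ and offset $c'$. Together with $(s,s')$ this makes $v$ pairs. For each $(\delta,x)$, assign $(s,s')$ to the symbol for the current value of $s$, and assign the other pairs bijectively to the other symbols. In $H_\delta$, a symbol fills the piece held by its first slot at $(\delta,x)$ and the piece held by its second slot at $(\delta,x+e)$.

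Suppose instead that $s'$ is in block $(b,1)$. Then $e=0$, and both slots belong to registers and take at most two values. So their values are $(q+c_i,\ q'+c'_i)$ for some $i\in\{0,1\}$ depending on $(\delta,x)$, where $c_i,c'_i\in C$ and $c_0+c'_0=c_1+c'_1$. Reserve a slot $\bar s$ with block $(1-b,1)$, position $q'$ and offset $c'_1$, and a slot $\bar s'$ with block $(1-b,0)$, position $q$ and offset $c_0$. Introduce symbols $\tau_0$ and $\tau_1$. At $(\delta,x)$, the symbol $\tau_i$ fills the pieces held by $s$ and $\bar s$, while $\tau_{1-i}$ fills those held by $s'$ and $\bar s'$.

In both cases, the two pieces that a symbol fills for a given $x$ lie in row bands $(b,x)$ and $(1-b,x+e)$, and in column bands $(0,x+q+\delta)$ and $(1,x+e+q'+\delta)$, in some order. As $x$ varies, the symbol therefore meets every band exactly once. Also, each symbol always receives the same value $\mu_{ij}$ in block $(i,j)$, and our choice of offsets ensures that $\mu_{00}+\mu_{11}=\mu_{01}+\mu_{10}$. Hence we can write $\mu_{ij}=\alpha_i+\beta_j$, as (i) requires.

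Observe that $\{q'+e,q-e\}=\{q,q'\}$ for every link. So a link reserves fewer than $\kappa$ slots at the position of each of its ends, and at most $a\kappa^{-8}$ slots are reserved at any position. There are enough plain slots for this.

Each link uses equally many slots from blocks $(0,0)$ and $(1,1)$, and equally many from $(0,1)$ and $(1,0)$. We can therefore pair each remaining slot with one in the opposite block. Give each such pair a new symbol, which fills the pieces held by its two slots for all $x$. We now have one symbol for every two slots, and each $H_\delta$ is a Latin square.

The remaining slots have constant values, except for those with control signals, which lie in block $(0,0)$. Let $\sigma_\nu$ be the symbol that uses the $\nu$-th control slot. That slot has value $-\gamma_\nu$ plus a constant, which completes the proof of (i). The piece it holds has one of two distinct indices $k'_\nu,k_\nu\in\Z_a$, according to whether $\gamma_\nu$ is non-zero or zero. This gives (ii).
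\end{proof}

\begin{proof}[Proof of \tref{t:latin}]
Let $H$ be a Latin square that agrees in each cell $e$ with $H_{\delta_e}$, for some $\delta_e\in S$. Put $y_{\nu,z}=y_\nu(\delta_e)$, where $e$ is the cell in row $(0,0,z)$ of $H$ that contains $\sigma_\nu$.

We claim that $y_{\nu,z}$ does not depend on $z$. For a given $z$, the $N$ columns $(0,w,z)$ contain $\sigma_\nu$ a total of $N$ times. By \lref{l:latin}(ii), the rows $(0,x,z-k_\nu)$ with $x\ne0$ account for $N-1$ of these occurrences. Hence exactly one of $y_{\nu,z-k_\nu}=0$ and $y_{\nu,z-k'_\nu}=1$ holds. In other words $y_{\nu,z-k_\nu}=y_{\nu,z-k'_\nu}$, and the claim follows because $a$ is prime.

In any Latin square, each symbol occurs $n/2$ times in each half of the rows and in each half of the columns. So the sum of $\lambda(e)-\alpha_b(\sigma)-\beta_{b'}(\sigma)$ over all cells is the same for every Latin square. For $H_\delta$ it equals $n^2\delta-2anN(\delta+\rho)=-n^2\rho$. Evaluating it on $H$ gives
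\[\frac1{n^2}\sum_e(\delta_e+\rho)=\sum_{\nu=1}^hy_{\nu,0}\,g_\nu.\]
By \lref{l:sphere}(iii), all of the $\delta_e$ are equal. As in the proof of \tref{t:main}, this shows both that $H$ is one of the $H_\delta$ and that the $H_\delta$ are disjoint. By \eqref{e:S}, there are at least $n2^{-O(t^2)}$ of them.
\end{proof}

\begin{proof}[Proof of \cyref{cy:latin}]
Let $B$ be the sum of the $m$ matrices in $\Lambda_1(3,n)$ that encode the squares in \tref{t:latin}. Working modulo $n$, define
\[A(x_1,\dots,x_d)=m^{-1}B(x_1,x_2,x_3+\dots+x_d).\]
Then $A\in\Hull(\Lambda_1(d,n))$. For each choice of $x_4,\dots,x_d$, a positive $(d-1)$-diagonal of $A$ has only $m$ possible restrictions to the corresponding $3$-plane. Hence $\per_{d-1}(A)\le m^{n^{d-3}-n^{d-1}}=n^{-(1+o(1))n^{d-1}}$. \lref{l:lower} gives the matching lower bound.
\end{proof}

Several questions remain. We have proved \tref{t:latin} only for an infinite set of orders, and we have not treated the $s$-permanent for $1<s<d-1$. For the largest possible $m$ in \tref{t:main}, the ratio $n^{d-1}/m$ lies between a multiple of $\log n$ and $\exp(O((\log n)^{2/3}))$, and it would be interesting to narrow this gap. Finally, the matrices in \tref{t:main} do not have constant line sums. Our results therefore do not decide Taranenko's conjecture \cite{TarBig} that $\per_1$ is positive on polystochastic matrices of even dimension or odd order.

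\end{document}
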